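\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\fre}{\mathfrak{e}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frspe}{\mathfrak{spe}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\fm}[1]{\langle #1\rangle}
\newcommand{\cyc}{\sum\nolimits_{\mathrm{cyc}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Der}{Der}
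\DeclareMathOperator{\End}{End}

\begin{document}

\title{Lie superalgebras graded by $P(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lie superalgebras graded by the root system of the periplectic Lie
superalgebra $P(2)$ are determined over any field of characteristic zero.
Modulo their centers, they correspond to Lie-Rinehart superalgebras endowed
with a divergence and an odd bilinear form subject to two identities. The simple
ones, of any dimension, are proved to be of Witt, special, periplectic or
Cheng-Kac type. The Lie superalgebras graded by the Cartan type superalgebras
$S(N)$ are determined too. The proofs rest on a symmetry among three indices
shared by all these superalgebras.
\end{abstract}

\maketitle


\section{Introduction}

Lie algebras graded by finite root systems were introduced by Berman and Moody
\cite{BM92}, who classified them in the simply laced case. The other reduced
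root systems were dealt with by Benkart and Zelmanov \cite{BZ96}. In each case
the Lie algebra can be rebuilt, up to central extensions, from a much smaller
coordinate algebra.

The root systems of the basic classical Lie superalgebras were treated in
\cite{BE02,BE03a,BE03b,BEM04} (see also \cite{You16}), and the strange series
by Mart\'{\i}nez and Zelmanov \cite{MZ03}. The root system of $P(3)$ is
exceptional. It grades the Cheng-Kac superalgebras $CK(A,d)$ of \cite{MZ01},
which generalize the superconformal algebra $CK_6$ of \cite{CK97,GLS01}.

The smallest simple periplectic superalgebra, $P(2)$, behaves differently again.
It is isomorphic to the Cartan type superalgebra $S(3)$. It grades all of
$P(N)$, $W(N)$ and $S(N)$ for $N\geq 3$, the Cheng-Kac superalgebras, and the
superalgebras $W(A:N)$ and $S(\delta,N)$, $N\geq3$, recently studied in
\cite{MZZ26}. These need not be completely reducible as modules for $P(2)$, and
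no $\frsl_2$-triple in $P(2)$ induces a $3$-grading on them. To the best of our
knowledge, the description of the $P(2)$-graded Lie superalgebras has remained
open, as has that of the superalgebras graded by $S(N)$.

Both problems will be solved here. The coordinates of a $P(2)$-graded Lie
superalgebra form a Lie-Rinehart superalgebra with a divergence and an odd
bilinear form, subject to two identities, and any such structure occurs
(Theorem \ref{th:main}). For $S(N)$, $N\geq 4$, the form disappears (Theorem
\ref{th:SN}). The simple $P(2)$-graded Lie superalgebras will then be listed,
with no finiteness assumption (Theorem \ref{th:simple}). Those of Cheng-Kac type
are exactly the ones in which neither the anchor nor the form vanishes.

The method resembles that of Barreiro, Elduque and Mart\'{\i}nez \cite{BEM11}, who
built on \cite{EO07}. They used an action of $S_4$, which permutes three
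homogeneous components of a Lie superalgebra, to read a coordinate superalgebra
off one of them. They then let the invariant elements act on it by derivations,
and recovered the whole superalgebra through Tits' construction \cite{Tits62}.
Any $P(2)$-graded Lie superalgebra carries such an action, which moreover
extends to $SL_3$, and three similar steps will be carried out with this larger group. The construction
needed in the last step is new.


\section{Preliminaries}

The ground field $\bF$ has characteristic $0$. Subalgebras, ideals and
submodules are graded, and $\Pi$ denotes the change of parity.

\subsection{The root system of $P(2)$}
Let $V$ be a vector space with basis $e_1,e_2,e_3$ and dual basis
$e^1,e^2,e^3$. There are cross products $V\times V\to V^*$ and $V^*\times
V^*\to V$, with $e_i\times e_{i+1}=e^{i+2}$ and $e^i\times e^{i+1}=e_{i+2}$
(indices modulo $3$). For $p\in V$ and $\alpha\in V^*$, $p\otimes\alpha$ is the
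map $q\mapsto\alpha(q)p$, and $(p\otimes\alpha)_0$ is its traceless part. Write
$E_{ij}=e_i\otimes e^j$.

The simple Lie superalgebra
$\frg=P(2)=\frg_{-1}\oplus\frsl(V)\oplus\frg_1$ acts on $V\oplus V^*$
\cite{Kac77}. Its odd components $\frg_{-1}\cong V$ and $\frg_1\cong S^2V$ are
spanned, respectively, by the maps
\[
k(p):q\mapsto p\times q,\qquad s(p,q):\alpha\mapsto\alpha(p)q+\alpha(q)p.
\]
They are abelian, and $[k(r),s(p,q)]=p\otimes(q\times r)+q\otimes(p\times r)$.
With $k_i=k(e_i)$ and $s_{ij}=s(e_i,e_j)$ this gives
\begin{gather*}
[k_1,s_{12}]=-E_{13},\quad [k_2,s_{12}]=E_{23},\quad
[k_3,s_{12}]=E_{11}-E_{22},\\
[k_2,s_{11}]=2E_{13},\quad [k_3,s_{11}]=-2E_{12}.
\end{gather*}
The letters $X$ and $s$ will stand for arbitrary elements of $\frsl(V)$ and
$\frg_1$. The roots of $\frg$, relative to the diagonal matrices in $\frsl(V)$,
form the set
\[
\Delta=\{\epsilon_i-\epsilon_j,\ \pm\epsilon_i,\ 2\epsilon_i: i\neq j\},
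\qquad \epsilon_1+\epsilon_2+\epsilon_3=0.
\]

A Lie superalgebra $L$ containing $\frg$ will be called \emph{admissible} if
$L=\bigoplus_{\eta\in\Delta\cup\{0\}}L_\eta$. It is \emph{$P(2)$-graded} if,
in addition, $L_0=\sum_{\eta\in\Delta}[L_\eta,L_{-\eta}]$. If $L$ is
admissible, its root spaces generate an ideal $L^\circ$. This is the ideal
generated by $\frg$, and it is $P(2)$-graded.

The group $SL(V)$ acts by automorphisms on any admissible $L$, and so does its
subgroup $S_4$ of signed permutation matrices. Klein's $4$-group gives a
$\bZ_2^2$-grading, whose three nonneutral components
$L_{\epsilon_i}\oplus L_{-\epsilon_i}\oplus L_{\epsilon_j-\epsilon_h}\oplus
L_{\epsilon_h-\epsilon_j}$, $\{i,j,h\}=\{1,2,3\}$, are permuted by $S_4$. Each
of them will turn out to consist of four copies of a superalgebra $A$ and two
copies of an $A$-module $M$.

\subsection{Signs}
Scalars will be tacitly extended to a Grassmann algebra, acting on the right.
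Multilinear formulas are then written only for \emph{even} values of the
coefficients ($a,b\in A$; $l,l',m,n\in M$; $d\in D$). An odd coefficient $m$ is
to be replaced by $m\theta$, with $\theta$ an odd scalar.

Odd operations produce odd coefficients. When one of these is substituted in a
formula for a bracket $[y,z]$, the right hand side changes sign if the
coefficient occurs in $y$ and $z$ is odd, and is otherwise unchanged.

\subsection{Periplectic pairs}
A \emph{Lie-Rinehart superalgebra} $(A,M)$ consists of a unital supercommutative
associative superalgebra $A$ and a Lie superalgebra $M$, which is a unital
$A$-module and acts on $A$ by derivations, with
\[
(am)(b)=a\,m(b),\qquad [m,an]=a[m,n]+m(a)n.
\]
The homomorphism $\rho:M\to\Der A$ is the \emph{anchor}. A \emph{divergence}
(see \cite{KM02}) is an even linear map $\dv:M\to A$ with
\begin{equation}\label{eq:div}
\dv(am)=a\dv m+m(a),\qquad \dv[m,n]=m(\dv n)-n(\dv m).
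\end{equation}
Note that the divergence determines the anchor. An \emph{odd form} is an odd
bilinear map $M\times M\to A$ with $\fm{m,n}=-\fm{n,m}$ and
$\fm{am,n}=a\fm{m,n}$. Given both, put
\begin{align*}
\{m,n\}&=[m,n]+\tfrac12\dv(m)n-\tfrac12\dv(n)m,\\
\Psi(m,n,l)&=\fm{m,n}l+\fm{n,l}m+\fm{l,m}n.
\end{align*}
The symbol $\cyc$ denotes the sum over the cyclic permutations of $m,n,l$.

\begin{definition}
A \emph{periplectic pair} is a Lie-Rinehart superalgebra $(A,M)$ with a
divergence and an odd form such that
\begin{gather}
\fm{[l,m],n}+\fm{m,[l,n]}=l(\fm{m,n})-\dv(l)\fm{m,n},\label{eq:P1}\\
[\Psi(m,n,l),l']+\cyc\Psi(\{m,n\},l,l')=0.\label{eq:P2}
\end{gather}
\end{definition}

\begin{lemma}\label{le:Koszul}
Identity \eqref{eq:P1} is equivalent to
\begin{equation}\label{eq:K}
2\fm{\{m,n\},l}=m(\fm{n,l})+n(\fm{l,m})-l(\fm{m,n})+\dv(l)\fm{m,n},
\end{equation}
and it implies
\begin{equation}\label{eq:rhoPsi}
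\rho\bigl(\Psi(m,n,l)\bigr)=0,\qquad \dv\Psi(m,n,l)=2\cyc\fm{\{m,n\},l}.
\end{equation}
\end{lemma}
\begin{proof}
Put $f_l=\fm{[m,n],l}$ and $g_l=l(\fm{m,n})-\dv(l)\fm{m,n}$, and define
$f_m,f_n,g_m,g_n$ cyclically. Then \eqref{eq:P1} reads $f_m+f_n=g_l$, while
\eqref{eq:K} reads $2f_l=g_m+g_n-g_l$, whence the equivalence. For
\eqref{eq:rhoPsi}, replace $l$ by $al$ in \eqref{eq:K}, and take the cyclic sum
of \eqref{eq:K}, respectively.
\end{proof}

Thus, if the form is nondegenerate, the bracket is determined by the form and
the divergence, as in Koszul's formula for the Levi-Civita connection.

\subsection{Superalgebras of vector fields}
Let $\Lambda(N)$ be the Grassmann algebra on $\xi_1,\dots,\xi_N$, let
$\partial_i=\partial/\partial\xi_i$, and let $W(N)=\Der\Lambda(N)$. For a
Lie-Rinehart superalgebra $(A,M)$, the space
\[
\calW_N(A,M)=\bigl(\Lambda(N)\otimes M\bigr)\oplus\bigl(W(N)\otimes A\bigr)
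\]
is a Lie-Rinehart superalgebra over $\Lambda(N)\otimes A$, in which $M$ kills
the $\xi_i$ and commutes with the $\partial_i$. A divergence on $M$ extends
uniquely to a divergence $\Div$ on $\calW_N(A,M)$ with $\Div\partial_i=0$. Its
kernel is a Lie superalgebra $\calS_N(A,M)$, and $\calS_N(\bF,0)=S(N)$. For
$M=\Der A$ these superalgebras appear in \cite[\S 1]{MZZ26}.


\section{Coordinates of an admissible Lie superalgebra}

In this section $L$ is admissible, and $ya$ stands for $y\otimes a$.

\subsection{The module structure}
As a module for $\frsl(V)$, $L$ is a direct sum of copies of $\bF$, $V$, $V^*$,
$\frsl(V)$ and $S^2V$. Among these five modules, the following tensor products
contain only the ones indicated, each of them once:
\begin{gather*}
S^2V\otimes S^2V:\ \text{none};\qquad S^2V\otimes V:\ \frsl(V);\qquad
V\otimes V:\ S^2V,\,V^*;\\
V\otimes V^*:\ \frsl(V),\,\bF;\qquad
S^2V\otimes V^*,\ \ \frsl(V)\otimes V,\ \ V^*\otimes V^*:\ V.
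\end{gather*}

\subsubsection{}
Let $\frg_1\otimes A$ be the isotypic component of type $S^2V$. It generates a
$\frg$-submodule isomorphic to $\frg\otimes A$.

Indeed, it is killed by $\frg_1$, so each $\frg_1\otimes a$ generates a quotient
of the induced module $\Lambda(\frg_{-1})\otimes\frg_1$. In the four layers of
this module, the only constituents that can survive in $L$ are $S^2V$,
$\frsl(V)$, $V$ and $S^2V$. The last one is generated by $k_2k_3(k_1s_{11})$,
and $k_1s_{11}$ has weight $3\epsilon_1\notin\Delta$. Hence the largest quotient
with weights in $\Delta\cup\{0\}$ has dimension at most $17$, so it is $\frg$.

\subsubsection{}
The isotypic component of type $\frsl(V)$ is $\frsl(V)\otimes A$.

Let $y\in L/(\frg\otimes A)$ have weight $\epsilon_1-\epsilon_2$. Then $k_3y$
and $s_{12}y$ have weights $-2\epsilon_2$ and $2\epsilon_1$, so both vanish.
Thus $2y=[k_3,s_{12}]y=0$.

\subsubsection{}
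On the isotypic component $V\otimes B$ we have $[s,p\otimes
b]=[s,k(p)]\beta(b)$ for a linear map $\beta:B\to A$. Therefore this component
is $(\frg_{-1}\otimes A)\oplus(u(V)\otimes M)$, where $u(V)$ is an even copy of
$V$, and the second summand consists of its elements that commute with $\frg_1$.

Decompose, according to $V\otimes V\cong V^*\oplus S^2V$,
\begin{equation}\label{eq:defv}
[k(p),u(q)m]=v(p\times q)m+\tfrac12s(p,q)\dv m.
\end{equation}
This defines an even map $\dv:M\to A$ and elements $v(\alpha)m$, with $v(V^*)$
an odd copy of $V^*$. Applying $s$ we get $[s,v(\alpha)m]=u(s\alpha)m$, so
$v(V^*)\otimes M$ embeds in $L$. Write $u_i=u(e_i)$ and $v^i=v(e^i)$.

\subsubsection{}
The isotypic component of type $V^*$ is $v(V^*)\otimes M$.

For a copy $V^*\otimes c$ in $L$ we have $[s,\alpha\otimes
c]=k(s\alpha)a+u(s\alpha)m$ for some $a$ and $m$. Then
$0=[s_{12},[s_{12},e^1\otimes c]]=E_{23}a$, so $a=0$. After subtracting
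$v(\alpha)m$, we may assume that $\frg_1$ kills $V^*\otimes c$. For
$y=e^1\otimes c$ we obtain $-2[E_{12},y]=[s_{11},[k_3,y]]$. This lies in
$\frg\otimes A$, because $[k_3,y]$ has weight $\epsilon_3-\epsilon_1$. But
$\frg\otimes A$ contains no copy of $V^*$, so $c=0$.

\medskip

Hence, with $D$ the centralizer of $\frsl(V)$,
\begin{equation}\label{eq:dec}
L=L'\oplus D,\qquad
L'=(\frg\otimes A)\oplus(u(V)\otimes M)\oplus(v(V^*)\otimes M),
\end{equation}
and the centralizer of $\frg_1$ in $L'$ is $(\frg_1\otimes A)\oplus(u(V)\otimes
M)$.

\subsection{The multiplication table}
It will be shown that $(A,M)$ is a periplectic pair, and that there are maps
$\delta:M\to D$ and $\Theta:M\times M\to D$ such that, for $x,y\in\frg$,
\begin{align}
[xa,yb]&=[x,y]ab,\label{eq:T1}\\
[Xa,u(p)m]&=u(Xp)am,\label{eq:T2}\\
[sa,u(p)m]&=0,\qquad [sa,v(\alpha)m]=u(s\alpha)am,\label{eq:T2b}\\
[k(p)a,u(q)m]&=v(p\times q)am+\tfrac12s(p,q)\bigl(a\dv m-m(a)\bigr),
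 \label{eq:T3}\\
[Xa,v(p\times q)m]&=v\bigl(X(p\times q)\bigr)am
 +\tfrac12\bigl(s(p,Xq)-s(Xp,q)\bigr)m(a),\label{eq:T4}\\
[k(p)a,v(\alpha)m]&=\alpha(p)\delta(am)
 +(p\otimes\alpha)_0\bigl(\tfrac12a\dv m-m(a)\bigr),\label{eq:T5}\\
[u(p)m,u(q)n]&=s(p,q)\fm{m,n},\label{eq:T6}\\
[u(p)m,v(\alpha)n]&=\alpha(p)\Theta(m,n)-(p\otimes\alpha)_0\fm{m,n},
 \label{eq:T7}\\
[v(\alpha)m,v(\beta)n]&=k(\alpha\times\beta)\fm{m,n}
 -u(\alpha\times\beta)\{m,n\}.\label{eq:T8}
\end{align}
Moreover, each $d\in D$ acts on $A$ and on $M$, and there are
$\lambda=\lambda(d)\in A$ and $\mu=\mu(d)\in M$ with
\begin{equation}\label{eq:T9}
\begin{gathered}
{}[d,Xa]=X\,d(a),\qquad [d,sa]=s\bigl(d(a)+\lambda a\bigr),\\
[d,k(p)a]=k(p)\bigl(d(a)-\lambda a\bigr)+u(p)a\mu,\\
[d,u(p)m]=u(p)\bigl(d(m)+2\lambda m\bigr),\quad
[d,v(\alpha)m]=v(\alpha)\bigl(d(m)+\lambda m\bigr).
\end{gathered}
\end{equation}
For $\delta(m)$ and $\Theta(m,n)$ these data are:
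\begin{equation}\label{eq:T10}
\begin{array}{c|c|c|c|c}
d&d(a)&d(l)&\lambda(d)&\mu(d)\\ \hline
\delta(m)&m(a)&[m,l]&\frac13\dv m&0\\[2pt]
\Theta(m,n)&0&\Psi(m,n,l)&-\frac23\fm{m,n}&-[m,n]-\dv(m)n+\dv(n)m
\end{array}
\end{equation}
The maps $\fm{\,,}$, $\Theta$ and $\mu$ are odd. By equivariance, it suffices to
check each formula on a suitable choice of indices.

\subsubsection{}
The $\frg$-module $\frg\otimes\frg$ is generated by $s_{11}\otimes k_3$, the
tensor product of a highest and a lowest weight vector. Its weight is
$\epsilon_1-\epsilon_2$, so $[s_{11}a,k_3b]=[s_{11},k_3]ab$ for a unique $ab\in
A$, and \eqref{eq:T1} follows. The product is unital and supercommutative. The
Jacobi identity for $E_{12}a$, $E_{23}b$, $s_{33}c$ shows that it is
associative.

\subsubsection{}
The element $[sa,u(p)m]$ lies in $\frsl(V)\otimes A$ and commutes with $\frg_1$,
so it is $0$. Then $[Xa,u(p)m]$ and $[u(p)m,u(q)n]$ commute with $\frg_1$ too,
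and \eqref{eq:T2} and \eqref{eq:T6} define $am$ and $\fm{m,n}$. Applying
$E_{12}a$ to $[E_{23}b,u_3m]$ and to $[u_2m,u_3n]$ shows that $M$ is an
$A$-module and that $\fm{\,,}$ is an odd form. Applying $sa$ to \eqref{eq:defv}
gives the second formula in \eqref{eq:T2b}.

\subsubsection{}
Let $\pi=\dv(am)-a\dv m$. Applying $k(p)$ to $[Xa,u(q)m]=u(Xq)am$ gives
\begin{multline*}
[Xa,v(p\times q)m]-[k(Xp)a,u(q)m]\\
=v(p\times Xq)am+\tfrac12s(p,Xq)\pi-\tfrac12s(Xp,q)a\dv m.
\end{multline*}
For $X=E_{12}$ and $p=q=e_2$, this is \eqref{eq:T3} for $[k_1a,u_2m]$, with
$\pi$ in place of $m(a)$. As $e_1\otimes e_2$ generates $V\otimes V$, the same
holds for all $p,q$. Substituting back gives \eqref{eq:T4}, again with $\pi$ in
place of $m(a)$.

\subsubsection{}\label{sss:D}
For $d\in D$, Schur's lemma gives $[d,Xa]=X\,d(a)$, $[d,s]=s\lambda$ and
$[d,k(p)]=k(p)\lambda'+u(p)\mu$. By \eqref{eq:T1}, $d$ is a derivation of $A$.
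Since $d$ kills $[k_3,s_{11}]$, we have $\lambda'=-\lambda$. Bracketing with
$Xa$ gives the first three formulas in \eqref{eq:T9}. The element $[d,u(p)m]$
commutes with $\frg_1$, so the fourth formula defines $d(m)$. The fifth follows
from $[s,v(\alpha)m]=u(s\alpha)m$.

From \eqref{eq:T2} we get $d(am)=d(a)m+a\,d(m)$. The action on $\frg_1\otimes A$
shows that $\lambda([d,d'])=d(\lambda(d'))-d'(\lambda(d))$. Hence $(d,m)\mapsto
d(m)$ is a representation of $D$.

\subsubsection{}
Let $\delta(m)$ be the component in $D$ of $[k_i,v^im]$, which does not depend
on $i$. Define $m(a)=\delta(m)(a)$ and $[m,l]=\delta(m)(l)$.

From $[k_1,[k_1,u_2m]]=0$ we obtain $[k_1,v^3m]=\frac12E_{13}\dv m$, which is
\eqref{eq:T5} for $a=1$. Then $[k_1,[k_1,v^1m]]=0$ gives
$[\delta(m),k_1]=-\frac13k_1\dv m$, and this completes the first row of
\eqref{eq:T10}. Moreover,
\[
-E_{12}m(a)=[E_{12}a,[k_3,v^3m]]=[k_3,\tfrac12s_{11}\pi]=-E_{12}\pi.
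\]
Thus $\pi=m(a)$, and \eqref{eq:T3}, \eqref{eq:T4} and the first identity in
\eqref{eq:div} hold.

Now apply $k_2$ to
\[
[E_{12}a,v^3m]=\tfrac12s_{11}m(a)\quad\text{and}\quad
[E_{12}a,v^1m]=-v^2am-\tfrac12s_{13}m(a).
\]
The first equation gives $[k_1a,v^3m]=E_{13}(\frac12a\dv m-m(a))$. The second
shows that the component in $D$ of $[k_1a,v^1m]$ is $\delta(am)$. This proves
\eqref{eq:T5}.

\subsubsection{}
Applying $k_1$ to $[u_1m,u_2n]=s_{12}\fm{m,n}$ gives
$[u_1m,v^3n]=-E_{13}\fm{m,n}$. So \eqref{eq:T7} holds, and it defines $\Theta$.
Applying $k_2$ to $[u_1n,v^2m]=-E_{12}\fm{n,m}$ gives
\[
-[v^3n,v^2m]+u_1\bigl(\tfrac12\dv(n)m-[m,n]-\tfrac12\dv(m)n\bigr)=k_1\fm{n,m},
\]
which is \eqref{eq:T8}. Since the bracket of odd elements is symmetric,
$\{m,n\}$ and $[m,n]$ are skew.

\subsubsection{}
Let $t=[u_1m,v^1n]=\Theta(m,n)-(E_{11})_0\fm{m,n}$. The formulas already proved
give
\begin{align*}
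[E_{23}a,t]&=0,\\
[k_1,t]&=u_1\bigl([m,n]+\dv(m)n-\dv(n)m\bigr),\\
[t,u_3l]&=[u_1m,E_{31}\fm{l,n}]-[v^1n,s_{13}\fm{m,l}]
 =u_3\bigl(\fm{n,l}m+\fm{l,m}n\bigr).
\end{align*}
On the other hand, write $d=\Theta(m,n)$. By \eqref{eq:T9},
\begin{align*}
[E_{23}a,t]&=-E_{23}d(a),\\
[k_1,t]&=k_1\bigl(\lambda+\tfrac23\fm{m,n}\bigr)-u_1\mu,\\
[t,u_3l]&=u_3\bigl(d(l)+2\lambda l+\tfrac13\fm{m,n}l\bigr).
\end{align*}
Comparing, we get the second row of \eqref{eq:T10}.

\subsubsection{}
Applying $\delta(l)$ to $[k_1,v^1m]$ and taking components in $D$ gives
$[\delta(l),\delta(m)]=\delta([l,m])$. By \ref{sss:D}, $M$ is then a Lie
superalgebra acting on $A$ by derivations, $[m,an]=a[m,n]+m(a)n$, and the second
identity in \eqref{eq:div} holds. Also,
$(am)(b)=\dv(abm)-b\dv(am)=a\,m(b)$. So $(A,M)$ is a Lie-Rinehart superalgebra
with a divergence.

\subsubsection{}\label{sss:two}
Two instances of the Jacobi identity remain to be examined. They are expanded
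using the table alone, so the outcome will serve in Section \ref{se:Tits} too.

For $u(p)l$, $v(\alpha)m$, $v(\beta)n$, the component of the Jacobian in
$\frg\otimes A$ is a multiple of $s(p,\alpha\times\beta)$. This is because
$V\otimes V^*\otimes V^*$ contains $S^2V$ once, and contains neither $V$ nor
$\frsl(V)$. We have
\begin{align*}
[u_1l,[v^2m,v^3n]]&=s_{11}\bigl(\tfrac12l(\fm{m,n})-\tfrac12\dv(l)\fm{m,n}
 +\fm{\{m,n\},l}\bigr),\\
[[u_1l,v^2m],v^3n]&=\tfrac12s_{11}n(\fm{l,m}),\\
[v^2m,[u_1l,v^3n]]&=\tfrac12s_{11}m(\fm{n,l}).
\end{align*}
Hence this component vanishes if and only if \eqref{eq:K} holds.

Assuming \eqref{eq:K}, and with $p=\alpha\times\beta$, we get
\begin{multline*}
[[v(\alpha)m,v(\beta)n],v(\gamma)l]
=\tfrac12(p\otimes\gamma)_0\cyc l(\fm{m,n})\\
-\gamma(p)\bigl(\delta(\fm{m,n}l)+\Theta(\{m,n\},l)\bigr).
\end{multline*}
The cyclic sum of the maps $(\alpha\times\beta)\otimes\gamma$ is a scalar.
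Therefore the Jacobian of these three elements is a multiple of
\begin{equation}\label{eq:R}
\delta\bigl(\Psi(m,n,l)\bigr)+\cyc\Theta(\{m,n\},l),
\end{equation}
with coefficient $\pm\gamma(\alpha\times\beta)$. So \eqref{eq:R} vanishes in
$L$, and its action on $l'\in M$ gives \eqref{eq:P2}.

\medskip

Altogether, we have proved:

\begin{proposition}\label{pr:coord}
Any admissible Lie superalgebra decomposes as in \eqref{eq:dec}, for a
periplectic pair $(A,M)$, and \eqref{eq:T1}--\eqref{eq:T10} hold in it.
\end{proposition}

The pair $(A,M)$ will be called the \emph{coordinate pair} of $L$.

\begin{example}\label{ex:W}
Identify $\frg$ with $S(3)$ by $k_i=\partial_i$, $E_{ij}=-\xi_j\partial_i$
($i\neq j$) and $s_{11}=-2\xi_2\xi_3\partial_1$. Then $\calW_3(A,M)$ is
admissible for any Lie-Rinehart superalgebra $(A,M)$. Its coordinate pair is
$(A,M\oplus A)$, where
\[
u_1(m,b)=-\xi_2\xi_3m-\xi_1\xi_2\xi_3\partial_1b.
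\]
The form is $0$, by degrees. Bracketing with the $k_i$ and with $E_{12}a$ gives
\begin{gather*}
\dv(m,b)=b,\qquad
\delta(m,b)=m+\tfrac13\textstyle\sum_i\xi_i\partial_i\,b,\\
a(m,b)=(am,ab+m(a)),\qquad [(m,b),(n,c)]=([m,n],m(c)-n(b)).
\end{gather*}
If $M$ has a divergence, then $u_1(m,b)\in\calS_3(A,M)$ if and only if $b=\dv
m$. Hence the coordinate pair of $\calS_3(A,M)$ is $(A,M)$, with the given
divergence and the zero form, and $\delta$ is injective there.
\end{example}

\begin{example}\label{ex:P}
Embed $P(2)$ in $P(N)$, $N\geq 3$, by using the first three indices. Then
$A=\bF$, $M$ has dimension $(N-2|N-2)$, and the form is nondegenerate. The
divergence, $\delta$ and the bracket of $M$ vanish, while $\Theta\neq0$.

More generally, let $U$ be a superspace of any dimension $\geq(4|4)$ over a
field $\bK\supseteq\bF$, with a nondegenerate odd form. Let $\frspe(U)$ be the
union of the simple periplectic Lie superalgebras of its finite dimensional
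nondegenerate subspaces. Its coordinate pair is $(\bK,M)$, with zero divergence
and bracket, where $M$ is the orthogonal complement of a nondegenerate subspace
of dimension $(3|3)$.
\end{example}

The coordinate pair depends on the chosen copy of $\frg$:

\begin{lemma}\label{le:gauge}
Let $\nu\in M$ be odd, with $\dv\nu=0=\fm{\nu,\nu}$. Then $\frsl(V)$, $\frg_1$
and the elements $k(p)+u(p)\nu$ span another copy of $\frg$. Relative to it, the
algebra $A$, the $A$-module $M$ and the form are unchanged, while the divergence
becomes $\dv+2\fm{\nu,\cdot\,}$.
\end{lemma}
\begin{proof}
The new elements commute with each other by \eqref{eq:defv} and \eqref{eq:T6}.
They have the same brackets with $\frg_1\otimes A$ as the $k(p)$, by
\eqref{eq:T2b}. The new divergence is read off \eqref{eq:defv} and
\eqref{eq:T6}.
\end{proof}


\section{A construction in the style of Tits}\label{se:Tits}

Let now $(A,M)$ be any periplectic pair, and define $L'$ by \eqref{eq:dec}.
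Formulas \eqref{eq:T9} and \eqref{eq:T10} define operators $\delta(m)$ and
$\Theta(m,n)$ in $\fre=\End_{\frsl(V)}(L')$. By \eqref{eq:div}, $\Theta$ is skew
and $\Theta(am,n)=\Theta(m,an)$. Let $\frd$ be the span of these operators, and
put
\[
\calL(A,M)=L'\oplus\frd.
\]
Give $L'\oplus\fre$ the superanticommutative bracket defined by
\eqref{eq:T1}--\eqref{eq:T8}, by the action of $\fre$ on $L'$, and by the
commutator in $\fre$. This bracket is $\frsl(V)$-equivariant.

\begin{theorem}\label{th:main}
For any periplectic pair $(A,M)$, $\calL(A,M)$ is a centerless $P(2)$-graded Lie
superalgebra with coordinate pair $(A,M)$. Conversely, if $L$ is $P(2)$-graded,
with coordinate pair $(A,M)$, then $L/Z(L)\cong\calL(A,M)$.
\end{theorem}
\begin{proof}
Let $J$ be the Jacobian of $L'\oplus\fre$. The elements $u(p)m$ and $v(\alpha)m$
will be said to be \emph{of type $M$}. The bracket of $M$, the anchor and the
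divergence will be called the \emph{differential operations}.

\smallskip
\emph{Step 1. For $x,y,z\in L'$, the component of $J(x,y,z)$ in $L'$ is $0$.}

Expand this component by the table, and sort its terms into three groups.

The terms that do not involve the form add up to the same component computed in
the Lie superalgebra $\calS_3(A,M)$ (Example \ref{ex:W}). So their sum is $0$.

Next take the terms that involve the form but no differential operation. They
are combinations of $a\fm{m,n}$, if two arguments are of type $M$, or of
$\fm{m,n}l$, $\fm{n,l}m$ and $\fm{l,m}n$, if all three are. The coefficients
depend only on the tensor factors in $\frg$, $V$ and $V^*$, not on the pair. In
$P(N)$, for large $N$, these are the only terms, and the monomials are linearly
independent (Example \ref{ex:P}). So the coefficients are $0$.

There remain the terms that involve both the form and a differential operation.
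No entry of \eqref{eq:T1}--\eqref{eq:T10} contains such a term. So, in a double
bracket, one of the two must come from the inner bracket and the other from the
outer one. If one argument is in $\frg\otimes A$ this cannot happen: the
differential terms in \eqref{eq:T3}--\eqref{eq:T5} lie in $(\frg\otimes
A)+\delta(M)$, whose brackets do not involve the form, and the terms with the
form in \eqref{eq:T6}--\eqref{eq:T8} lie in $\frg\otimes A$, where
\eqref{eq:T1} applies.

Thus all three arguments are of type $M$. By \eqref{eq:T2} and \eqref{eq:T2b},
at least two of them are in $v(V^*)\otimes M$, and the terms in question lie in
$\frg\otimes A$. In these two cases the component of $J$ in $\frg\otimes A$
vanishes, by \ref{sss:two} and Lemma \ref{le:Koszul}.

\smallskip
\emph{Step 2. For $x,y,z\in L'$, the component of $J(x,y,z)$ in $\fre$ is $0$.}

This is clear if no argument is of type $M$. If just one is, the component is
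$\delta(m')$, where $m'\in M$ is computed without the form. The same $m'$ appears
in $\calS_3(A,M)$, where $\delta$ is injective, so $m'=0$. If just two are of
type $M$, the component is $\Theta(am,n)$ times a constant that does not depend
on the pair. The constant is $0$, as $P(3)$ shows.

If all three are of type $M$, equivariance leaves two cases. For three elements
of $u(V)\otimes M$, each double bracket is $0$. For three elements of
$v(V^*)\otimes M$ we must show that the operator \eqref{eq:R} is $0$, that is,
that its four data in \eqref{eq:T9} vanish. Its action on $A$ and its $\lambda$
vanish by \eqref{eq:rhoPsi}. Its action on $M$ vanishes by \eqref{eq:P2}. Its
$\mu$ does not involve the form, so it vanishes because it does in
$\calS_3(A,M)$.

\smallskip
\emph{Step 3. $J(\frd,L',L')=0$.}

Here the three indices are needed. Work in the Grassmann envelope. Any
anticommutative algebra satisfies an identity
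\begin{equation}\label{eq:four}
\sum_i\pm[x_i,J(x_1,\dots,\widehat{x_i},\dots,x_4)]
=\sum_{i<j}\pm J([x_i,x_j],x_h,x_{h'}),
\end{equation}
where $h<h'$ are the two remaining indices. Let $d$ be $\delta(m)$ or
$\Theta(m,n)$. For \emph{each} $i=1,2,3$, $d$ is the component
$[y_i,z_i]_{\fre}$ for suitable $y_i,z_i\in L'$ of weights $\epsilon_i$ and
$-\epsilon_i$. Note that, for weight vectors $x,y\in L'$, $[x,y]_{\fre}=0$
unless their weights are $\epsilon_j$ and $-\epsilon_j$ for some $j$.

Given weight vectors $x,y\in L'$, choose $i$ so that neither has weight
$\pm\epsilon_i$. By Steps 1 and 2, \eqref{eq:four} for $y_i,z_i,x,y$ reduces to
$J(d,x,y)=\pm J([x,y]_{\fre},y_i,z_i)$. Hence
\begin{equation}\label{eq:easy}
J(d,x,y)=0\quad\text{whenever}\quad [x,y]_{\fre}=0.
\end{equation}

It remains to let $x$ and $y$ run through a copy of $V$ and a copy of $V^*$.
Then $J(d,\cdot,\cdot)$ is an equivariant map on $V\otimes V^*$, which kills
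$e_1\otimes e^2$ by \eqref{eq:easy}. So it has the form
$p\otimes\alpha\mapsto\alpha(p)r$ with $r\in\fre$. Let $z\in L'$ have nonzero
weight. Choose $j$ so that this weight is not $\pm\epsilon_j$, and take $x,y$
corresponding to $e_j,e^j$. In \eqref{eq:four} for $d,x,y,z$, every term other
than $[z,r]$ vanishes, by \eqref{eq:easy}, by Steps 1 and 2, or because
$J(\fre,\fre,L')=0$. Thus $r$ kills the vectors of nonzero weight. These generate
$L'$ under $\frsl(V)$, so $r=0$.

\smallskip
In particular $[d,[x,y]_{\fre}]=[[d,x],y]_{\fre}+[x,[d,y]]_{\fre}$, so $\frd$ is
a subalgebra of $\fre$. Therefore $\calL(A,M)$ is a Lie superalgebra. By
construction it is $P(2)$-graded and centerless, with coordinate pair $(A,M)$.

Conversely, a $P(2)$-graded $L$ is generated by $L'$. Hence $D$ is spanned by
the elements $\delta(m)$ and $\Theta(m,n)$, and $Z(L)=\{d\in D:[d,L']=0\}$.
Proposition \ref{pr:coord} gives $L/Z(L)\cong\calL(A,M)$.
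\end{proof}


\section{Lie superalgebras graded by $S(N)$}

A Lie superalgebra is \emph{$S(N)$-graded} if it contains $S(N)$ and satisfies
the two conditions that define $P(2)$-graded superalgebras, now for the roots of
$S(N)$ relative to the diagonal subalgebra of $\frsl_N$. Consider $\frg=S(3)$
inside $S(N)$, on the first three variables.

\begin{theorem}\label{th:SN}
Let $N\geq4$. For any Lie-Rinehart superalgebra $(A,M)$ with a divergence,
$\calS_N(A,M)^\circ$ is $S(N)$-graded. Any $S(N)$-graded Lie superalgebra is
isomorphic, modulo centers, to one of these.
\end{theorem}
\begin{proof}
As $S(N)$ is simple, it generates the same ideal as $S(3)$ in any superalgebra
containing it. The nonzero weights of $\frsl_N$ on $\Lambda(N)$ and on $W(N)$
are roots of $S(N)$, and the first assertion follows.

The roots of $S(N)$ restrict to $\Delta\cup\{0\}$, so an $S(N)$-graded $L$ is
$P(2)$-graded. Its coordinate pair $(B,Q)$ contains that of $S(N)$, which is
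$(\Lambda',\Der\Lambda')$ with the zero form, where $\Lambda'$ is the Grassmann
algebra on $\xi_4,\dots,\xi_N$.

Since $\fm{\partial_N,\partial_N}=0$ and $\partial_N$ is odd, we have
$\Psi(\partial_N,\partial_N,l)=\pm2\fm{\partial_N,l}\partial_N$ for $l\in Q$.
This acts trivially on $\xi_N$ by \eqref{eq:rhoPsi}, so $\fm{\partial_N,Q}=0$.
Then $\Psi(m,n,\partial_N)=\fm{m,n}\partial_N$, and the same argument shows that
the form is $0$.

The multiplications by the $\xi_j$ and the actions of the $\partial_j$, $j\geq
4$, make $B$ and $Q$ modules for the Clifford algebra $\End(\Lambda')$. Hence
$B=\Lambda'\otimes A$ and $Q=\Lambda'\otimes Q_0$, where $A$ and $Q_0$ consist
of the elements killed by all these $\partial_j$. For $q\in Q_0$, the elements
$q(\xi_j)$, $q(a)$ ($a\in A$) and $\dv q$ lie in $A$. So
$Q_0=M\oplus\bigoplus_jA\partial_j$, where $M=\{q\in Q_0:q(\xi_j)=0\ \forall
j\geq4\}$, and $(A,M)$ is a Lie-Rinehart superalgebra with a divergence.

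Thus $Q=\calW_{N-3}(A,M)$ and $\calS_3(B,Q)=\calS_N(A,M)$. This superalgebra has
the same coordinate pair as $L$, and Theorem \ref{th:main} applies.
\end{proof}


\section{The Cheng-Kac superalgebras}

Let $d$ be an even derivation of $A$, and consider the algebra $\sum_iAd^i$ with
$da=ad+d(a)$. We use the following realization from \cite{MZ03} (see also
\cite[\S1.5]{MZZ26}), with the two blocks interchanged. The superalgebra
$CK(A,d)$ is generated by the $8\times8$ matrices
\[
\begin{pmatrix}X&S+K^\star d\\K&-X^t\end{pmatrix},\qquad
E_{ij}(a)=\begin{pmatrix}E_{ij}a&0\\0&-E_{ji}a\end{pmatrix}\quad(i\neq j).
\]
Here $X\in\frsl_4(\bF)$, $S$ and $K$ are symmetric and skew $4\times4$ matrices
over $\bF$, and $\star$ is the Hodge operator, so that
$(E_{23}-E_{32})^\star=\pm(E_{14}-E_{41})$.

Let $S_{ij}(a)$ be the matrix with upper right block $(E_{ij}+E_{ji})a$, and let
$K_{ij}$ be the generator given by $K=E_{ij}-E_{ji}$. By \cite{MZ03}, the roots
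relative to $\frsl_4$ are $\epsilon_i-\epsilon_j$, $2\epsilon_i$ and
$\epsilon_i+\epsilon_j$, with respective root spaces
\[
E_{ij}(A),\qquad S_{ii}(A),\qquad S_{ij}(A)+[K_{ih},E_{ih'}(A)],
\]
where $\{i,j,h,h'\}=\{1,2,3,4\}$.

The generators with indices at most $3$ and $a=1$ span a copy of $P(2)$, with
$k_1=\pm K_{23}$, and $CK(A,d)$ is $P(2)$-graded. Its root space for
$\epsilon_1$ is $k_1A\oplus E_{14}(A)\oplus S_{14}(A)$, and the last two
summands commute with $\frg_1$. Moreover,
\begin{gather*}
[E_{14}(a),S_{24}(b)]=S_{12}(ab),\qquad
[E_{14}(a),E_{24}(b)]=0=[S_{14}(a),S_{24}(b)],\\
[k_1,E_{14}(a)]=\pm\tfrac12S_{11}(d(a)),\qquad [k_1,S_{14}(a)]=0.
\end{gather*}
After adjusting signs, the coordinate pair is therefore $(A,Ae\oplus Af)$, with
$e$ even, $f$ odd, and
\begin{equation}\label{eq:CK}
\fm{e,f}=1,\quad \fm{e,e}=\fm{f,f}=0,\quad \dv(ae)=d(a),\quad \dv(af)=0.
\end{equation}

This has a global version. A \emph{Lie-Rinehart subalgebra} of $\Der A$ is a
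subalgebra $T$ which is also an $A$-submodule. It will be called
\emph{invertible} if there are even elements $c_1,\dots,c_r\in A$, generating
the unit ideal, such that each localization $T_{c_i}$ is free on one even
generator. All the operations of a periplectic pair are differential operators,
so they extend to such localizations, and the identities persist.

For invertible $T$, let $M_T=T\oplus\Pi T^*$, with the odd form given by
evaluation, both summands being isotropic. Choose an even linear map $\dv:T\to
A$ with $\dv(at)=a\dv t+t(a)$. For instance, take $\dv t=\sum_it_i(\varphi_i(t))$
for even dual generating families $t_i\in T$ and $\varphi_i\in T^*$. Extend it
by $0$ on $\Pi T^*$.

\begin{proposition}\label{pr:CK}
There is a unique bracket that makes $(A,M_T)$ a periplectic pair. Up to
isomorphism, $CK(A,T):=\calL(A,M_T)$ does not depend on the choice of $\dv$. If
$T=Ad$ is free, then $CK(A,T)$ is the quotient of $CK(A,d)$ by its center.
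\end{proposition}
\begin{proof}
Uniqueness follows from \eqref{eq:K}. Two choices of $\dv$ differ by an even
element of $T^*$, that is, by $2\fm{\nu,\cdot\,}$ for an odd $\nu\in\Pi T^*$. By
Lemma \ref{le:gauge} and Theorem \ref{th:main}, if the bracket exists for one
choice then it exists for all, and the resulting Lie superalgebras are
isomorphic.

If $T=Ad$ is free, \eqref{eq:CK} gives the existence and the last assertion. In
general, the bracket thus exists over each $A_{c_i}$. By uniqueness these
brackets agree over the $A_{c_ic_j}$, so they glue to a bracket on $M_T$.
\end{proof}

On the Jordan side, twisted Cheng-Kac superalgebras, whose odd part is not free,
have been constructed before; see \cite[Example 9]{SZ25}.


\section{Simple $P(2)$-graded Lie superalgebras}

For $T\subseteq\Der A$, the superalgebra $A$ is \emph{$T$-simple} if $0$ and $A$
are its only $T$-invariant ideals. The \emph{radical} of a periplectic pair is
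\[
R=\{r\in M:\rho(r)=0,\ \dv r=0,\ \fm{r,M}=0\}.
\]
It is an $A$-submodule, and it is an ideal of $M$ by \eqref{eq:div} and
\eqref{eq:P1}.

\begin{proposition}\label{pr:simple}
$\calL(A,M)$ is simple if and only if $A$ is $\rho(M)$-simple and $R=0$.
\end{proposition}
\begin{proof}
Let $(B,M_1)$ be either $(0,R)$, or $(B,BM)$ for a proper invariant ideal $B$.
Then $(A/B,M/M_1)$ is a periplectic pair. The table gives a homomorphism of
$\calL(A,M)$ onto $\calL(A/B,M/M_1)\neq0$, which kills $\frg\otimes B$ and
$u(V)\otimes M_1$. So the conditions are necessary.

Assume that they hold, and let $I$ be a proper ideal. Then $I\cap(\frg\otimes
A)=\frg\otimes B$ for an invariant ideal $B$. As $\frg$ generates the whole
superalgebra as an ideal, $B=0$. Bracketing with $\frg_1$ shows that the
isotypic component of $I$ of type $V$ is $u(V)\otimes M_1$ for some $M_1$. By
\eqref{eq:T3} and \eqref{eq:T6}, $M_1\subseteq R=0$. By \eqref{eq:T2b}, $I$ has
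no component of type $V^*$ either. Hence $I\subseteq\frd$ and $[I,L']=0$, so
$I=0$.
\end{proof}

\begin{theorem}\label{th:simple}
Up to isomorphism, the simple $P(2)$-graded Lie superalgebras are the following.
Here $T$ is a Lie-Rinehart subalgebra of $\Der A$, and $A$ is $T$-simple.
\begin{enumerate}
\item $\calW_3(A,T)$.
\item $\calS_3(A,T)^\circ$, for a divergence on $T$.
\item $\frspe(U)$, for a superspace $U$ of dimension at least $(4|4)$, possibly
    infinite, with a nondegenerate odd form, over a field extension of $\bF$.
\item $CK(A,T)$, for invertible $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
An element of $\calW_3(A,T)$ that commutes with $\frg$ lies in $T$, and it is
$0$ if it commutes with $\frg\otimes A$. So the superalgebras in (1) and (2) are
centerless. The centralizer of $\frsl(V)$ in $\calW_3(A,T)$ is spanned by the
elements $\delta(t,b)$ and $\xi_1\xi_2\xi_3t=\frac12[\xi_1\sum_i\xi_i\partial_i,
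\xi_2\xi_3t]$, so $\calW_3(A,T)$ is $P(2)$-graded. Thus all the superalgebras in
the list are of the form $\calL(A,M)$, and they are simple by Proposition
\ref{pr:simple}.

Conversely, let $L=\calL(A,M)$ be simple, and let $T=\rho(M)$. Then $A$ is
$T$-simple and $R=0$. The restriction of $\dv$ to $\ker\rho$ is $A$-linear, and
its image is a $T$-invariant ideal by \eqref{eq:div}. Hence $\dv(\ker\rho)$ is
$0$ or $A$.

\smallskip
\emph{The form is zero.} Then $m\mapsto(\rho(m),\dv m)$ embeds $M$ in $T\oplus
A$. If $\dv(\ker\rho)=0$, then $M=T$. Otherwise $M=T\oplus A$, and
\eqref{eq:div} shows that the operations are those in Example \ref{ex:W}. By
Theorem \ref{th:main}, we are in case (2) or (1), respectively.

\smallskip
From now on the form is nonzero. Its values span an ideal, which is
$T$-invariant by \eqref{eq:P1}, so they span $A$. If $\fm{l,M}=0$, then
\eqref{eq:K} gives $l(a)=\dv(l)a$ for all $a\in A$, so $l\in R=0$. Thus the form
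is nondegenerate.

\smallskip
\emph{The anchor is zero.} Then $A$ is simple, so it is a field $\bK$ with no odd
part. Take $e$ even and $f$ odd with $\fm{e,f}=1$. By \eqref{eq:K},
$\dv=-2\fm{\nu,\cdot\,}$ for the odd element $\nu=-\{e,f\}$. Both $\dv\nu$ and
$\fm{\nu,\nu}$ are odd elements of $\bK$, so they vanish. By Lemma
\ref{le:gauge} we may assume $\dv=0$, and then the bracket of $M$ is $0$ by
\eqref{eq:K}. By Example \ref{ex:P}, we are in case (3).

\smallskip
\emph{The anchor is nonzero.} Write $1=\sum_ic_i$, where each $c_i$ is the value
of the form on an even and an odd element. The nonnilpotent $c_i$ still generate
the unit ideal. Let $c$ be one of them. The kernel of $A\to A_c$ is a proper
invariant ideal, so it is $0$. Hence $A_c$ is again simple under the anchor,
which remains nonzero, and the form remains nondegenerate on $M_c$.

Work over $A_c$. There are $e$ even and $f$ odd with $\fm{e,f}=1$. We have
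$\fm{e,e}=0$, and we may assume $\fm{f,f}=0$ after adding to $f$ an odd multiple
of $e$. Then $M_c=A_ce\oplus A_cf\oplus H$, where $H$ is the orthogonal
complement of $e$ and $f$. For $m,n\in H$,
\[
\Psi(e,f,f)=\pm2f,\qquad \Psi(e,f,m)=\pm m,\qquad \Psi(m,n,e)=\fm{m,n}e.
\]
By \eqref{eq:rhoPsi}, $\rho(f)=0=\rho(H)$, so $T_c=A_cd$ with $d=\rho(e)$. The
annihilator of $T_c$ is a proper invariant ideal, so $T_c$ is free on $d$. The
third formula now gives $\fm{H,H}=0$, so $H=0$.

Therefore $T$ is invertible, $\ker\rho$ is isotropic, and the form identifies
$\ker\rho$ with $\Pi T^*$. The ideal $\dv(\ker\rho)$ is locally generated by the
odd element $\dv f$. So it is proper, and hence $0$. Since $T$ is projective,
$M=T\oplus\ker\rho$ as $A$-modules. The first summand is isotropic, because it
is locally generated by one even element. Thus $M=M_T$, and Proposition
\ref{pr:CK} shows that we are in case (4).
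\end{proof}

\begin{corollary}
Let $L$ be a simple $P(2)$-graded Lie superalgebra whose coordinate pair $(A,M)$
has nonzero anchor and nonzero form. Then $M$ is projective of rank $(1|1)$. If
$\rho(M)$ is free, for instance if $A$ is local or is $\bF[t]$ or
$\bF[t,t^{-1}]$, then $L$ is isomorphic to the centerless Cheng-Kac superalgebra
$CK(A,d)/Z(CK(A,d))$, for an even derivation $d$ of $A$.
\end{corollary}


\end{document}
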